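\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{\bf A Sharp Lower Bound on the Differences\\
of Consecutive Ramsey Numbers $R(3,k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\Delta_k=R(3,k)-R(3,k-1)$. In 1980 Erd\H{o}s and S\'os asked whether
$\Delta_k$ tends to infinity. The best general lower bound known since
then has been $\Delta_k\ge 3$. We prove that $\Delta_k\ge 4$ for every
$k\ge 5$. This is the best constant for that range, because $\Delta_6=4$.

The main step shows that any 4-cycle of any triangle-free graph can be
replaced by the 8-vertex Wagner graph, so that no triangle appears and the
independence number grows by at most one. Applied to the critical graph
for $R(3,9)$, it gives the best known lower bound $R(3,10)\ge 40$ without
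any search. We deduce that all critical graphs for $R(3,k)$, $k\ge5$, are
3-connected. We also prove $R(4,k+1)\ge R(4,k)+6$ for $k\ge3$. Thus the
inequality $R(s,k+1)\ge R(s,k)+2s-2$, known for $s\ge5$, holds for all
$s\ge3$ and $k\ge4$. The question of Erd\H{o}s and S\'os itself remains
open.
\end{abstract}

\section{Definitions and Preliminaries}

Graphs are finite and simple. We write $V(G)$ for the vertex set of $G$,
$e(G)$ for its number of edges, $\alpha(G)$ for its independence number
and $\delta(G)$ for its minimum degree. The neighborhood of a vertex $v$
is $N(v)$, and $G[A]$ is the subgraph induced by a set $A$. The graph with
no vertices has independence number 0.

An \emph{$(s,k;n)$-graph} is a $K_s$-free graph on $n$ vertices with
$\alpha(G)<k$. The \emph{Ramsey number} $R(s,k)$ is the least $n$ for
which no $(s,k;n)$-graph exists. An $(s,k;R(s,k)-1)$-graph is called
\emph{critical} for $(s,k)$. Following \cite{ZXR}, we put
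$$\Delta_k=R(3,k)-R(3,k-1).$$

A $K_s$-free graph is \emph{saturated} if every added edge creates a
$K_s$. Adding edges never increases $\alpha$, so for each $(s,k)$ there is
a saturated critical graph. In such a graph, any two nonadjacent vertices
have a $K_{s-2}$ in their common neighborhood.

Let $G$ be critical for $(3,k)$. Deleting a vertex of degree $d$ together
with its neighbors leaves a $(3,k-1;R(3,k)-d-2)$-graph. Neighborhoods in
$G$ are independent, so $d\le k-1$. Hence
\begin{equation}\label{eq:mindeg}
\Delta_k-1\le\delta(G)\le k-1 .
\end{equation}

The \emph{Wagner graph} $M$ has vertex set $\mathbb{Z}_8$, and $i$ is
adjacent to $i+1$, $i-1$ and $i+4$. It is triangle-free, since no sum of
two elements of $\{1,4,7\}$ lies in $\{1,4,7\}$ modulo 8. The only
independent 4-sets of the cycle $0,1,\dots,7$ are its two parity classes,
and each contains an edge $\{i,i+4\}$ of $M$. So $M$ is a $(3,4;8)$-graph.

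\section{Summary of Prior and New Results}

Kim \cite{Kim} determined the order of magnitude of $R(3,k)$. The best
constants in the main term are due to Hefty, Horn, King and Pfender
\cite{HHKP} and to Shearer \cite{Sh}:
\begin{equation}\label{eq:asym}
\Big(\frac12+o(1)\Big)\frac{k^2}{\log k}\le R(3,k)\le
(1+o(1))\frac{k^2}{\log k}.
\end{equation}
These estimates say very little about an individual step from $k-1$ to
$k$. Erd\H{o}s and S\'os \cite{Er} asked whether $\Delta_k\to\infty$, and
whether $\Delta_k=o(k)$. These differences also enter the formula of
Gy\'arf\'as, Seb\H{o} and Trotignon for the largest chromatic gap
\cite{GST}. The following two general inequalities are known.

\begin{thm}[\cite{BEFS}]\label{thm:befs}
$R(s,k+1)\ge R(s,k)+2s-3$ for all $s,k\ge2$.
\end{thm}

\begin{thm}[\cite{XSR}]\label{thm:xsr}
$R(s,k+1)\ge R(s,k)+2s-2$ for all $s\ge5$ and $k\ge2$.
\end{thm}

Theorem~\ref{thm:befs} and (\ref{eq:mindeg}) give $3\le\Delta_k\le k$.
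Zhu, Xu and Radziszowski \cite{ZXR} record that neither bound had been
improved since the problem was posed, and we know of no later improvement.
They proved $R(3,k)\ge R(K_3,K_{k-1}-e)+4$. Our main result replaces
$K_{k-1}-e$ in this inequality by the complete graph.

\begin{thm}\label{thm:main}
$\Delta_k\ge4$ for all $k\ge5$.
\end{thm}

Table~\ref{tab:delta} lists the known small values, taken from the survey
\cite{SRN}. It shows that neither the constant nor the range in
Theorem~\ref{thm:main} can be improved. In the first open case, Goedgebeur
and Radziszowski \cite{GR} proved $R(3,10)\le42$, and Angeltveit \cite{An}
lowered this to 41. The lower bound 40 was found by Exoo \cite{Ex} by
computer search. It is exactly what Theorem~\ref{thm:main} gives from
$R(3,9)=36$.

\begin{table}[h]
\centering
\begin{tabular}{|c|ccccccccc|}
\hline
$k$&2&3&4&5&6&7&8&9&10\\
\hline
$R(3,k)$&3&6&9&14&18&23&28&36&40--41\\
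$\Delta_k$&&3&3&5&{\bf 4}&5&5&8&{\bf 4}--5\\
\hline
\end{tabular}
\caption{Small values of $R(3,k)$ and $\Delta_k$.}
\label{tab:delta}
\end{table}

Beveridge and Pikhurko \cite{BP} proved that critical graphs for $(s,k)$,
$k\ge3$, are $(s-1)$-connected. Xu, Shao and Radziszowski \cite{XSR}
raised this to $s$ when $s\ge5$. We obtain the case $s=3$.

\begin{thm}\label{thm:conn}
For $k\ge5$, every critical graph for $(3,k)$ is $3$-connected.
\end{thm}

Our method also covers the other value of $s$ missing from
Theorem~\ref{thm:xsr}.

\begin{thm}\label{thm:four}
$R(4,k+1)\ge R(4,k)+6$ for all $k\ge3$.
\end{thm}

Theorems \ref{thm:xsr}, \ref{thm:main} and \ref{thm:four} together give
$$R(s,k+1)\ge R(s,k)+2s-2\qquad\text{for all } s\ge3,\ k\ge4 .$$

We stress that these results fall short of answering either question of
Erd\H{o}s and S\'os, and that they do not affect (\ref{eq:asym}).

Enlarging a Ramsey graph by duplicating vertices and rewiring the copies
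is an idea from \cite{BEFS,XXR,XSR}. The feature we add is an edge between
copies of two \emph{nonadjacent} vertices. In a saturated graph such an
edge creates forbidden cliques. We destroy them by deleting edges at a
single marked copy, and we place the marked copies so that the deletions
cost nothing further in the independence number.

Section~\ref{sec:method} sets up this method, and
Section~\ref{sec:constr} applies it to triangle-free graphs.
Theorems~\ref{thm:main}, \ref{thm:conn} and \ref{thm:four} are proved in
Sections~\ref{sec:main}, \ref{sec:conn} and \ref{sec:four}, respectively.
None of the constructions needs a computer to be checked.

\section{The Replacement Method}\label{sec:method}

Let $G$ be a graph and let $X\subseteq V(G)$. Vertices of
$V(G)\setminus X$ will be called \emph{outer}. A \emph{replacement} of $X$
is specified by the following data.
\begin{itemize}
\item A graph $H$, vertex-disjoint from $G$.
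\item Pairwise disjoint independent sets $F_v\subseteq V(H)$, one for each
$v\in X$. We call $F_v$ the \emph{fiber} of $v$. Vertices of $H$ which lie
in no fiber are \emph{free}.
\item A possibly empty collection of disjoint \emph{special pairs}
$(u,u')$ of nonadjacent vertices of $X$. Each special pair has one
\emph{marked} vertex, which lies in $F_u$.
\end{itemize}
For an outer vertex $w$, form the union of the fibers $F_v$ over all
$v\in N(w)\cap X$. For each special pair with both members adjacent to
$w$, remove its marked vertex from this union. Call the remaining set
$Q_w$.

The new graph $G'$ is the disjoint union of $G-X$ and $H$, together with
all edges from $w$ to $Q_w$, for every outer vertex $w$. It has
$|V(G)|-|X|+|V(H)|$ vertices.

For an independent set $W$ of outer vertices, define
$$A(W)=X\setminus\bigcup_{w\in W}N(w),\qquad
B(W)=V(H)\setminus\bigcup_{w\in W}Q_w .$$
These are the vertices of $X$ which can be added to $W$ in $G$, and the
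vertices of $H$ which can be added to $W$ in $G'$.

\begin{lem}\label{lem:replace}
Suppose that $G$ and $H$ are $K_s$-free and that the following hold.
\begin{itemize}
\item[\rm(a)] For every outer vertex $w$, each edge of $H[Q_w]$ joins the
fibers of two vertices which are adjacent in $G$.
\item[\rm(b)] For every independent set $W$ of outer vertices,
$$\alpha(H[B(W)])\le\alpha(G[A(W)])+1 .$$
\end{itemize}
Then $G'$ is $K_s$-free and $\alpha(G')\le\alpha(G)+1$.
\end{lem}

\begin{proof}
Let $K$ be a clique of $G'$. If $K\subseteq V(H)$, then $|K|<s$.
Otherwise $K$ contains an outer vertex $w$, and
$K\cap V(H)\subseteq Q_w$. By (a), the vertices of $K\cap V(H)$ lie in the
fibers of distinct, pairwise adjacent vertices of $X$. If a vertex of
$F_v$ is adjacent in $G'$ to an outer vertex, then $v$ is adjacent to that
vertex in $G$. So replacing each vertex of $K\cap F_v$ by $v$ gives a
clique of $G$ of order $|K|$, and again $|K|<s$.

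Let $I$ be independent in $G'$, and put $W=I\setminus V(H)$. Then
$I\cap V(H)$ is an independent subset of $B(W)$. The union of $W$ with any
independent subset of $A(W)$ is independent in $G$. By (b),
$$|I|\le|W|+\alpha(G[A(W)])+1\le\alpha(G)+1 .\qedhere$$
\end{proof}

The next lemma describes $B(W)$ and is used to verify (b).

\begin{lem}\label{lem:pair}
Let $W$ be an independent set of outer vertices, and write $A=A(W)$ and
$B=B(W)$.
\begin{itemize}
\item[\rm(i)] If $v\in X\setminus A$, then $B$ contains no unmarked vertex
of $F_v$.
\item[\rm(ii)] If $(u,u')$ is a special pair and $\{u,u'\}\not\subseteq A$,
then $B$ is disjoint from $F_u$ or from $F_{u'}$.
\end{itemize}
\end{lem}

\begin{proof}
If $v\notin A$, then some $w\in W$ is adjacent to $v$, and $Q_w$ contains
every unmarked vertex of $F_v$. This proves (i).

The fiber $F_{u'}$ has no marked vertex, so (ii) follows from (i) when
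$u'\notin A$. Otherwise $u'\in A$ and $u\notin A$. Then some $w\in W$ is
adjacent to $u$, and this $w$ is not adjacent to $u'$. Hence
$F_u\subseteq Q_w$.
\end{proof}

\noindent{\bf Example.}
Let $X=\{v\}$, let $H$ be a path $a,x,y,b$, let $F_v=\{a,b\}$, and use no
special pairs. If $v\in A(W)$, then (b) holds because $\alpha(H)=2$.
Otherwise $B(W)$ is the edge $xy$, and (b) holds again. This replacement
gains three vertices, which is the case $s=3$ of Theorem~\ref{thm:befs}.

\section{Two Constructions of Triangle-Free Graphs}\label{sec:constr}

\begin{thm}\label{thm:c4}
If some $(3,k;n)$-graph contains a $4$-cycle, then a $(3,k+1;n+4)$-graph
exists.
\end{thm}

\begin{proof}
Let $u,x,u',x'$ be the vertices of a 4-cycle of a $(3,k;n)$-graph $G$, in
cyclic order. The cycle has no chord, since $G$ is triangle-free. Put
$X=\{u,u',x,x'\}$ and $H=M$, with fibers
$$F_u=\{0,2\},\qquad F_{u'}=\{5,7\},\qquad
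F_x=\{4,6\},\qquad F_{x'}=\{1,3\}.$$
The special pairs are $(u,u')$, with marked vertex 0, and $(x,x')$, with
marked vertex 4. There are no free vertices. Table~\ref{tab:edges} sorts
the twelve edges of $M$ according to the fibers they join. In particular,
each fiber is independent.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|l|}
\hline
fibers of&adjacent in $G$&edges of $M$\\
\hline
$u,\ u'$&no&07\\
$x,\ x'$&no&34\\
$u,\ x$&yes&{\bf 04}, {\bf 26}\\
$u,\ x'$&yes&{\bf 01}, {\bf 23}, 12\\
$u',\ x$&yes&{\bf 45}, {\bf 67}, 56\\
$u',\ x'$&yes&{\bf 15}, {\bf 37}\\
\hline
\end{tabular}
\caption{Edges of $M$. The bold edges of each row form a perfect matching
between the two fibers.}
\label{tab:edges}
\end{table}

Only the edges 07 and 34 could violate condition (a) of
Lemma~\ref{lem:replace}. If both 0 and 7 belonged to $Q_w$, then $w$ would
be adjacent to $u$ and $u'$. But in that case the marked vertex 0 is
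removed from $Q_w$. The same argument, with the marked vertex 4, excludes
the edge 34. So (a) holds.

For (b), fix $W$ and write $A=A(W)$ and $B=B(W)$.

\medskip\noindent
{\bf Case 1: $\alpha(G[A])=2$.}
Then $\alpha(M[B])\le\alpha(M)=3$.

\medskip\noindent
{\bf Case 2: $\alpha(G[A])=1$.}
Then $A$ contains neither $\{u,u'\}$ nor $\{x,x'\}$. By
Lemma~\ref{lem:pair}(ii), $B\subseteq F_y\cup F_z$ for some
$y\in\{u,u'\}$ and $z\in\{x,x'\}$. By Table~\ref{tab:edges}, these four
vertices are covered by two edges. Hence $\alpha(M[B])\le2$.

\medskip\noindent
{\bf Case 3: $A=\emptyset$.}
By Lemma~\ref{lem:pair}(i), $B\subseteq\{0,4\}$. The two marked vertices
are adjacent, so $\alpha(M[B])\le1$.

\medskip
By Lemma~\ref{lem:replace}, $G'$ is triangle-free and
$\alpha(G')\le\alpha(G)+1\le k$. It has $n-4+8$ vertices.
\end{proof}

The second construction will handle graphs without 4-cycles.

\begin{lem}\label{lem:half}
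Let $G$ be a $(3,k;n)$-graph and let $X$ be an independent set of $m$
vertices. Suppose that exactly $c$ vertices of $G$ have at least two
neighbors in $X$. Then a $(3,k+1;n+m-c)$-graph exists.
\end{lem}

\begin{proof}
Delete these $c$ vertices, none of which is in $X$. This does not increase
the independence number, and now every outer vertex has at most one
neighbor in $X=\{v_1,\dots,v_m\}$.

Let $H$ be the bipartite graph on $a_1,\dots,a_m,b_1,\dots,b_m$ in which
$a_i$ is adjacent to $b_j$ exactly when $i<j$. Put $F_{v_i}=\{a_i,b_i\}$,
and use no special pairs. Each $Q_w$ is empty or a single fiber, so (a)
holds.

The set $B(W)$ is the union of the fibers of the vertices in $A(W)$. Any
two fibers are joined by an edge, so an independent set of $H$ contains at
most one whole fiber. Therefore
$$\alpha(H[B(W)])\le|A(W)|+1=\alpha(G[A(W)])+1,$$
and Lemma~\ref{lem:replace} applies.
\end{proof}

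\section{$R(3,k)\ge R(3,k-1)+4$}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases $k=5,6,7$ can be read from Table~\ref{tab:delta}. Let $k\ge8$,
and let $G$ be a saturated critical graph for $(3,k-1)$. Its order is
$n=R(3,k-1)-1\ge22$. It suffices to construct a $(3,k;n+4)$-graph, for
then $R(3,k)\ge n+5$.

If $G$ has a 4-cycle, then Theorem~\ref{thm:c4} gives such a graph.

Suppose that $G$ has no 4-cycle. Since $G$ is saturated, its diameter is
at most 2. If all degrees were at most 4, we would have
$n\le1+4+4\cdot3=17$. So some vertex $z$ has a set $X$ of five neighbors,
and $X$ is independent. Any other vertex with two neighbors in $X$ would
lie on a 4-cycle through $z$. Thus Lemma~\ref{lem:half} applies with $m=5$
and $c=1$, and gives a $(3,k;n+4)$-graph.
\end{proof}

We can now write down a $(3,10;39)$-graph. Let $G$ be Kalbfleisch's
$(3,9;35)$-graph \cite{Ka}, the circulant on $\mathbb{Z}_{35}$ with
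distances $1,7,11,16$. It is the only critical graph for $(3,9)$
\cite{GR}. Apply the construction of Theorem~\ref{thm:c4} to the 4-cycle
$$(u,x,u',x')=(0,1,8,7).$$
The result is a $(3,10;39)$-graph, so $R(3,10)\ge40$.

The 24 edges leaving this cycle are doubled. One edge is then dropped at
each of 19 and 24, the two outer common neighbors of 0 and 8. The vertices
1 and 7 have no outer common neighbor. The new graph therefore has
$140-4+12+24-2=170$ edges. This lies in the range from 161 to 175 reported
in \cite{GR} for the $(3,10;39)$-graphs found by computer.

\medskip
Lemma~\ref{lem:half} has no upper limit on its gain. It would give
$\Delta_k\to\infty$ if critical graphs contained independent sets with
$m-c\to\infty$. We cannot prove that they do. The difficulty is their
density: the lower bound in (\ref{eq:asym}) and Shearer's inequality
\cite{Sh} force two vertices of a critical graph to have, on average, at
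least $(\frac12-o(1))\log k$ common neighbors. The advantage of
Theorem~\ref{thm:c4} is that its gain does not depend on the number of
common neighbors.

\section{Connectivity of Critical Graphs}\label{sec:conn}

We need the following construction of Xu, Xie and Radziszowski
\cite{XXR}. We include its short proof.

\begin{lem}[\cite{XXR}]\label{lem:join}
Let $G_1$ and $G_2$ be vertex-disjoint triangle-free graphs, both with
independence number at least $b$. Then there is a triangle-free graph on
$|V(G_1)|+|V(G_2)|+b$ vertices with independence number at most
$\alpha(G_1)+\alpha(G_2)$.
\end{lem}

\begin{proof}
Choose independent sets $\{u_1,\dots,u_b\}$ in $G_1$ and
$\{v_1,\dots,v_b\}$ in $G_2$. To $G_1\cup G_2$ add the edges $u_iv_i$, and
new vertices $w_i$ with neighborhoods $N_{G_1}(u_i)\cup N_{G_2}(v_i)$.
These neighborhoods are independent and contain no $u_j$ or $v_j$. Also,
$u_i$ and $v_i$ have no common neighbor. So the new graph is
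triangle-free.

An independent set omits at least one of $u_i,v_i$ for each $i$. Replacing
each $w_i$ in the set by such an omitted vertex gives an independent set
of $G_1\cup G_2$ of the same size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Let $G$ be critical for $(3,k)$, where $k\ge5$, and let
$n=R(3,k)-1\ge13$ be its order. By (\ref{eq:mindeg}) and
Theorem~\ref{thm:main}, $\delta(G)\ge3$.

Suppose that deleting a set $S$ of at most two vertices splits $G$ into
nonempty parts $G_1$ and $G_2$ with no edges between them. Let their
orders be $n_1,n_2$ and their independence numbers be $a\ge b$. Then
$$a+b\le k-1,\qquad n\le n_1+n_2+2 .$$

\medskip\noindent
{\bf Case 1: $b=1$.}
Then $G_2$ is a single vertex or an edge. A single vertex would have
degree at most 2 in $G$. For an edge, $\delta(G)\ge3$ forces $|S|=2$ and
both ends to be adjacent to both vertices of $S$. This creates a triangle.

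\medskip\noindent
{\bf Case 2: $b=2$.}
Then $n_2\le5$, so $n_1\ge6$ and $a\ge3$. Two applications of
Theorem~\ref{thm:main} give
$$n\ge R(3,a+3)-1\ge R(3,a+1)+7\ge n_1+8 ,$$
which contradicts $n\le n_1+7$.

\medskip\noindent
{\bf Case 3: $b\ge3$.}
Lemma~\ref{lem:join} gives a triangle-free graph with more than $n$
vertices and independence number less than $k$. This contradicts the
criticality of $G$.
\end{proof}

\section{$R(4,k+1)\ge R(4,k)+6$}\label{sec:four}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $G$ be a saturated critical graph for $(4,k)$, where $k\ge3$. It has
more than three vertices, so it is not complete. Choose nonadjacent
vertices $u,u'$. By saturation they have two adjacent common neighbors
$x,y$. We will replace $X=\{u,u',x,y\}$ by a graph $H$ on ten vertices.

It is easier to describe the complement $C$ of $H$. Start with $M$, and
add two vertices $0'$ and $4'$ and the edges
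$$0'4',\qquad 0'1,\quad 0'7,\quad 4'3,\quad 4'5,\qquad
00',\quad 40',\quad 44'.$$
Put
$$F_u=\{0,4\},\qquad F_{u'}=\{0',4'\},\qquad
F_x=\{1,2\},\qquad F_y=\{6,7\}.$$
Each fiber is an edge of $C$, and so is independent in $H$. The vertices 3
and 5 are free. The only special pair is $(u,u')$, with marked vertex 0.
We use two properties of $C$:
\begin{itemize}
\item both $C-F_u$ and $C-F_{u'}$ are isomorphic to $M$;
\item the only nonadjacent pair of $C$ inside $F_u\cup F_{u'}$ is
$\{0,4'\}$.
\end{itemize}

First we show that $H$ is $K_4$-free, that is, $\alpha(C)\le3$. An
independent set of $C$ which misses $F_u$ or $F_{u'}$ lies in a copy of
$M$, and has at most three vertices. An independent set which meets both
contains 0 and $4'$. Its other vertices then lie in $\{2,6\}$, which is an
edge of $C$. So it also has at most three vertices.

Next we show that $\alpha(H)\le3$, that is, $C$ has no $K_4$. Since $M$ is
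triangle-free, a $K_4$ in $C$ would need two vertices in $F_u$ and two in
$F_{u'}$. This is impossible, as 0 and $4'$ are nonadjacent in $C$.

The only nonadjacent pair in $X$ is $\{u,u'\}$, and the only edge of $H$
between $F_u$ and $F_{u'}$ is $04'$. Since 0 is marked, no $Q_w$ contains
this edge. So condition (a) of Lemma~\ref{lem:replace} holds. For (b), fix
$W$ and write $A=A(W)$ and $B=B(W)$.

\medskip\noindent
{\bf Case 1: $\alpha(G[A])=2$.}
Then $\alpha(H[B])\le\alpha(H)\le3$.

\medskip\noindent
{\bf Case 2: $\alpha(G[A])=1$.}
Then $\{u,u'\}\not\subseteq A$. By Lemma~\ref{lem:pair}(ii), $B$ misses
$F_u$ or $F_{u'}$. So $C[B]$ lies in a copy of $M$ and is triangle-free.
Hence $\alpha(H[B])\le2$.

\medskip\noindent
{\bf Case 3: $A=\emptyset$.}
By Lemma~\ref{lem:pair}(i), $B\subseteq\{0,3,5\}$. This set is independent
in $C$, so $\alpha(H[B])\le1$.

\medskip
By Lemma~\ref{lem:replace}, $G'$ is $K_4$-free and $\alpha(G')\le k$. It
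has $R(4,k)+5$ vertices, and the theorem follows.
\end{proof}

\end{document}
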